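\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Nonlinear instability of rotating gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin, Wang and Zhu proved that linearly stable non-rotating stars, away from critical points of the mass, are nonlinearly stable among weak solutions of the Euler-Poisson system, with no symmetry assumption. We show that this has no analogue for rotating stars. Every rotating star, whether it rotates rigidly or differentially and however slowly, is exponentially unstable among bounded weak solutions that satisfy the local energy inequality and conserve mass, momentum and angular momentum. A slowly rotating star can even spin down to the non-rotating one, by passing its angular momentum to a distant shell of arbitrarily small mass. The distant gas is necessary: slowly rotating stars near a stable one are stable against general perturbations as long as the gas stays in a fixed ball.
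\end{abstract}

\section{Introduction}

A self-gravitating barotropic gas in $\R^3$, with density $\rho\ge0$ and velocity $v$, obeys the compressible Euler-Poisson (CEP) system
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\dv(\rho v)=0,\\
\partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla P(\rho)=-\rho\nabla V_\rho,
\end{cases}
\qquad V_\rho=-|x|^{-1}*\rho .
\end{equation}
Throughout, $P\in C^1([0,\infty))$, $P(0)=0$, $P'>0$ on $(0,\infty)$, and
\begin{equation}\label{P0}
\lim_{s\to0^+}s^{1-\gamma_0}P'(s)=K_0>0\quad\text{for some }\gamma_0\in(1,2).
\end{equation}
Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(s)=P'(s)/s$, so that $\Phi+P=s\Phi'$. The energy is
\[
E(\rho,v)=\int_{\R^3}\Big(\frac12\rho|v|^2+\Phi(\rho)+\frac12\rho V_\rho\Big)dx .
\]

The stability of non-rotating stars is well understood. Suppose in addition that
\begin{equation}\label{P1}
\gamma_0>\tfrac65,\qquad \lim_{s\to\infty}s^{1-\gamma_1}P'(s)=K_1>0\quad\text{for some }\gamma_1\in(\tfrac65,2).
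\end{equation}
Let $\rho_\mu$ be the non-rotating star of central density $\mu$ and $M(\mu)$ its mass. Lin and Zeng \cite{LZ} computed its number $n^u(\mu)$ of growing modes from the mass-radius curve. Rein \cite{Rein} proved nonlinear stability of energy minimizers, and nonlinear instability is studied in \cite{Jang,LWu}. We call $\rho_\mu$ a \emph{stable non-rotating star} if $n^u(\mu)=0$ and $M'(\mu)\ne0$. The name is justified by the following result.

\medskip
\noindent\textbf{Theorem A} \cite{LWZ}\textbf{.} \emph{Such a star is nonlinearly stable up to translations, against general perturbations, among finite-energy weak solutions with $E(t)\le E(0)$ along which the distance functional of \cite{LWZ} is continuous in time.}
\medskip

Real stars rotate, so one would like to know which rotating stars are stable in this sense. Lin and Wang \cite{LW} found the sharp linear criterion for axisymmetric perturbations. Luo and Smoller \cite{LS1,LS2} proved conditional nonlinear stability of energy minimizing rotating stars; see \cite{Ch,CY} for Riesz interactions. Recently Wang \cite{Wang} derived conditional nonlinear stability from the criterion of \cite{LW}, and applied it to slowly rotating white dwarfs and polytropes. These theorems concern axisymmetric solutions, and assume that the distribution of specific angular momentum is preserved. Without symmetry, McCann \cite{Mc} constructed rigidly rotating binaries that minimize the energy locally in the $W_\infty$ metric, and observed that local minimality fails in weaker topologies. To our knowledge, it was not known whether any rotating star is stable in the sense of Theorem A. We show that none is.

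Let $(r,\theta,x_3)$ be cylindrical coordinates with frame $e_r,e_\theta,e_3$, and let $B_L=\{|x|<L\}$.

\begin{definition}\label{defstar}
Let $\rho_*\ge0$ be continuous, compactly supported and $C^1$ on $G=\{\rho_*>0\}$. Let $v_*=\omega(r)\,e_3\times x$ with $\omega\in C^1([0,\infty))$. We call $(\rho_*,v_*)$ a \emph{rotating star} if $v_*\not\equiv0$ on $G$,
\begin{equation}\label{steady}
\nabla\big(\Phi'(\rho_*)+V_{\rho_*}\big)=\omega^2re_r\quad\text{in }G,
\end{equation}
and one of the following holds:
\begin{itemize}
\item[(A)] $\rho_*$ is axisymmetric; we then put $\Omega=0$;
\item[(B)] $\omega$ is constant; we then put $\Omega=\omega$.
\end{itemize}
\end{definition}

Let $O_t$ denote the action on scalar, vector and tensor fields of the rotation by the angle $\Omega t$ about the $x_3$-axis. Then $(O_t\rho_*,v_*)$ solves \eqref{EP}. Nothing is assumed about the shape of $G$, so tori, non-axisymmetric figures and binaries are allowed.

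\begin{definition}\label{defent}
A pair $(\rho,v)$ is an \emph{entropy solution} on a time interval $I$ if it is bounded and has bounded support on each compact subinterval, and if \eqref{EP} and
\begin{equation}\label{entropy}
\partial_t\Big(\frac12\rho|v|^2+\Phi(\rho)\Big)+\dv\Big(\Big(\frac12\rho|v|^2+\Phi(\rho)+P(\rho)\Big)v\Big)+\rho v\cdot\nabla V_\rho\le0
\end{equation}
hold in the sense of distributions. If $I$ contains its left endpoint, the initial data enter the weak formulation in the usual way.
\end{definition}

Entropy solutions conserve mass, momentum and angular momentum, and their energy is non-increasing. They are therefore finite-energy weak solutions as in \cite{LWZ}. If $I$ is open, almost every $t_0\in I$, namely every Lebesgue time, can serve as an initial time. We measure perturbations by
\[
\dist\big((\rho,v),(\rho',v')\big)=\|\rho-\rho'\|_{L^1}+\|\rho-\rho'\|_{L^\infty}+\|\sqrt\rho\,v-\sqrt{\rho'}\,v'\|_{L^2}^2 .
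\]

Our first main result holds for every rotating star.

\begin{theorem}\label{main}
Assume \eqref{P0}. Let $(\rho_*,v_*)$ be a rotating star with $\overline G\subset B_{L_0}$. There is $\lambda_0>0$ such that the following holds for all but countably many $\lambda\in(0,\lambda_0)$. There exist $c,C>0$ and an entropy solution $(\rho,v)$ on $(-\infty,0)$, with the same mass, momentum and angular momentum as the star, such that for a.e. $t<0$
\begin{gather}
\dist\big((\rho,v)(t),(O_t\rho_*,v_*)\big)\le Ce^{\lambda t},\label{upper}\\
E(\rho,v)(t)\le E(\rho_*,v_*)-ce^{\lambda t},\qquad
\inf_{y\in\R^3}\int_{|x-y|>L_0}\rho(t,x)\,dx\ge ce^{\lambda t}.\label{lower}
\end{gather}
\end{theorem}

Start this solution at a large negative time. We obtain data $\delta$-close to the star whose evolution, within time $\lambda^{-1}\log(1/\delta)+O(1)$, reaches a fixed $L^1$ distance from \emph{every} density that fits in a ball of radius $L_0$. So the star is orbitally unstable, even if it is linearly stable.

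Next we consider slow rotation. Through a stable non-rotating star $\rho_\mu$ passes a $C^1$ curve $s\mapsto\rho^s$ of axisymmetric stars of the same mass, with $\rho^0=\rho_\mu$ and velocity $v^s=s\,e_3\times x$ (see \cite{SW,JM} and Lemma \ref{branch}). For these stars the instability can be followed for all time.

\begin{theorem}\label{spin}
Assume \eqref{P0}, \eqref{P1} and $\gamma_0\ge\frac43$. Let $\rho_\mu$ be a stable non-rotating star and let $s_0>0$ be sufficiently small. For every $\varepsilon>0$ there exist $T>0$ and an entropy solution on $[0,\infty)$, with the angular momentum of $(\rho^{s_0},v^{s_0})$, such that
\begin{gather*}
\dist\big((\rho,v)(0),(\rho^{s_0},v^{s_0})\big)<\varepsilon,\\
\dist\big((\rho,v)(t),(\rho_\mu,0)\big)<\varepsilon\quad\text{for a.e. }t>T.
\end{gather*}
\end{theorem}

The last result shows that this cannot happen without gas far from the star. Let $W^s=c_s+\frac12s^2r^2-V_{\rho^s}$, where the constant $c_s$ is such that $W^s=\Phi'(\rho^s)$ in the star. Put
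\begin{align*}
\mathcal D_s(\rho,v)={}&\frac12\int\rho|v-v^s|^2+\int\big(\Phi(\rho)-\Phi(\rho^s)-W^s(\rho-\rho^s)\big)\\
&+\frac1{8\pi}\int|\nabla V_\rho-\nabla V_{\rho^s}|^2 .
\end{align*}
All three terms are nonnegative in the setting of the next theorem.

\begin{theorem}\label{conf}
Assume \eqref{P0} and \eqref{P1}. Let $\rho_\mu$ be a stable non-rotating star whose support lies in $B_{L_1}$. There exist $s_*,\delta,C>0$, depending on $L_1$, with the following property. Let $|s|<s_*$, and let $(\rho,v)$ be an entropy solution on $[0,T)$, $T\le\infty$, which is supported in $B_{L_1}$, has mass $M(\mu)$, and satisfies $\int\rho x=\int\rho v=0$ at $t=0$. If $\mathcal D_s(0)<\delta$, then $\mathcal D_s(t)\le C\mathcal D_s(0)$ for a.e. $t<T$.
\end{theorem}

\begin{remark}
The solutions in Theorems \ref{main} and \ref{spin} are obtained by convex integration. Their velocities are rough and not axisymmetric, and nothing is claimed about classical solutions or smooth data. The perturbations are small in $\dist$, but they include a little gas far from the star. In Theorem \ref{main} the solution is constructed only up to the escape time.
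\end{remark}

The proof rests on the following ideas. Removing angular momentum $J$ from a star releases energy of order $\omega J$. A shell of mass $a$ at radius $L$ costs energy $O(a)$ and can store angular momentum of order $a\sqrt L$. So the transfer releases energy when $L$ is large. This heuristic is familiar from the theory of accretion discs \cite{LP}, and it is the reason behind McCann's observation. The difficulty is to realize the transfer by exact solutions of an inviscid system, at an exponential rate, and without knowing anything about the spectrum or the boundary of the star.

We hold the shell up by a Reynolds stress that is a constant multiple of the identity in its cavity. Neither this stress nor the shell exerts any force on the star. The constant stress provides a margin that absorbs small errors, and it transmits the braking torque. We then solve the forced linearized equations for the star up to that margin, by a Hahn-Banach argument. Allowing a nonnegative stress of small integral makes the separating functional a monotone field up to a linear term. It is then bounded, and is an adjoint eigenfunction, which can happen for only countably many $\lambda$. The result is a subsolution with decreasing energy, and convex integration turns it into an entropy solution.

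We finally compare with earlier work. First, the stars shown to be stable in \cite[Corollary 1.3]{Wang} are unstable by Theorem \ref{main}. So are those of \cite{LS1,LS2}, when \eqref{P0} holds and $\omega$ is $C^1$. Hence those theorems do not extend to general entropy solutions. Second, Theorem \ref{conf} needs neither symmetry nor a constraint on the angular momentum distribution, and by Theorem \ref{main} its confinement hypothesis cannot be dropped for any $s\ne0$. Its proof adapts the dual functional of \cite{LWZ}. Third, the convex integration scheme goes back to De Lellis and Sz\'ekelyhidi \cite{DS}. It was applied to compressible flows in \cite{DS,Chi} and to Euler-Poisson type systems in \cite{DFM}. Treating the energy flux as an unknown is an idea of Gebhard and Kolumb\'an \cite{GK} and Markfelder \cite{Mar}. We need a three-dimensional version with gravity and vacuum, which we prove in full. Convex duality for incompressible subsolutions appears in \cite{Br,Arm}.

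The paper is organized as follows. Section 2 solves divergence equations with control at the boundary. Section 3 passes from subsolutions to entropy solutions. Section 4 treats the forced linearized problem. Theorem \ref{main} is proved in Section 5, and Theorems \ref{spin} and \ref{conf} in Section 6.

\section{Divergence equations in a ball}

A \emph{rigid field} is a field $Y(x)=Y_0+Y_1\times x$. A compactly supported vector distribution is \emph{balanced} if it annihilates all rigid fields. The divergence of a compactly supported symmetric tensor is balanced. Since $(Y(x)-Y(y))\cdot(x-y)=0$, the force
\begin{equation}\label{newton}
\rho\nabla V_{\rho'}+\rho'\nabla V_\rho\quad\text{is balanced}
\end{equation}
for all bounded, compactly supported $\rho,\rho'$. We write $d=(1-|x|/L)_+$, and $d^0$ means the indicator function of $B_L$. The operators in the next lemma are those of Bogovskii \cite{Bog} and of Isett and Oh \cite{IO}. We include the proof because we need the boundary decay.

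\begin{lemma}\label{anti}
There are linear operators $\mathcal B_L$ and $\mathcal S_L$, commuting with orthogonal transformations, such that for every integer $N\ge0$ the following holds. If $|g|\le d^N$ and $\int g=0$, and if $|f|\le d^N$ and $f$ is balanced, then the vector field $\mathcal B_Lg$ and the symmetric tensor $\mathcal S_Lf$ are continuous on $\R^3$, and
\[
\dv\mathcal B_Lg=g,\qquad\dv\mathcal S_Lf=f,\qquad|\mathcal B_Lg|+|\mathcal S_Lf|\le C_NL\,d^{N+1}.
\]
\end{lemma}

\begin{proof}
By scaling, let $L=1$. Fix a radial $\chi\in C_c^\infty(B_{1/2})$ with $\int\chi=1$, and for $y\in B_1$ put
\[
\kappa(x,y)=\int_1^\infty\chi\big(y+\tau(x-y)\big)\tau^2\,d\tau .
\]
Expand a test function about $z$ by Taylor's formula, average against $\chi(z)$, and substitute $x=y+(z-y)/\tau$. For scalar $\varphi$ and vector $\psi$ this gives
\begin{align*}
\varphi(y)&=\int\chi\varphi+\int\kappa(x,y)\,(y-x)\cdot\nabla\varphi(x)\,dx,\\
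\psi(y)&=\int\chi(z)\big[\psi(z)+\nabla\psi(z)(y-z)\big]dz+\int\kappa(x,y)\,\nabla^2\psi(x)[x-y,x-y]\,dx .
\end{align*}
With $\epsilon=\sym\nabla\psi$ we have $\partial_j\partial_l\psi_i=\partial_j\epsilon_{il}+\partial_l\epsilon_{ij}-\partial_i\epsilon_{jl}$. Pair the two formulas with $g$ and $f$. The constant and rigid terms drop out. After one integration by parts in $x$ in the second formula, we get $\int g\varphi=-\int\mathcal B_1g\cdot\nabla\varphi$ and $\int f\cdot\psi=-\int\mathcal S_1f:\epsilon$ for certain integral operators $\mathcal B_1,\mathcal S_1$.

Since $|\kappa|\lesssim|x-y|^{-3}$ and $|\nabla_x\kappa|\lesssim|x-y|^{-4}$, their kernels are $O(|x-y|^{-2})$, and they are continuous for $x\ne y$. On their support, $x=y+(z-y)/\tau$ with $|z|\le\frac12$ and $\tau\ge1$. There $d(x)\ge1/(2\tau)$, so $|x-y|\le3d(x)$ and $d(y)\le4d(x)$. The bound follows.
\end{proof}

We also use the standard fact that $\mathcal B_L$ maps mean-zero functions in $C_c^\infty(B_L)$ to fields in $C_c^\infty(B_L)$.

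\section{From subsolutions to entropy solutions}

From now on fix an integer $N$ with $N\gamma_0\ge N+1$. If $\rho\lesssim d^N$, then $P(\rho)+\Phi(\rho)\lesssim d^{N+1}$ and $\Phi'(\rho)\lesssim d$. For a time-dependent field $f$ write $\dot f=O_t\partial_t(O_{-t}f)$.

\begin{definition}\label{defsub}
A \emph{subsolution} on an open interval $I$ is a continuous triple $(\rho,m,S)$ on $I\times\R^3$, with $S$ symmetric and $\dot\rho,\dot S$ continuous, such that
\begin{equation}\label{sub}
\partial_t\rho+\dv m=0,\qquad\partial_tm+\dv S+\rho\nabla V_\rho=0
\end{equation}
in the sense of distributions. We also require, for some $L$ and locally uniformly in $t$, that
\begin{gather*}
\rho\approx d^N,\qquad|m|+|\dot\rho|+|\dot S|\lesssim d^N,\qquad|S|\lesssim d^{N+1},\\
R:=S-\frac{m\otimes m}\rho-P(\rho)\Id\gtrsim d^{N+1}\Id\quad\text{in }B_L .
\end{gather*}
We put $T=S-P(\rho)\Id$ and $\mathfrak e=\frac12\tr T+\Phi(\rho)$. The energy of the subsolution is $\mathcal E(t)=\int(\mathfrak e+\frac12\rho V_\rho)\,dx$.
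\end{definition}

\begin{proposition}\label{ci}
Let $(\rho,m,S)$ be a subsolution with $\mathcal E'\le0$. Let $X(t,x)$ be a continuous vector field vanishing for $|x|\ge L$, and let $\delta(t)>0$ be continuous. Then there is $v$ such that $(\rho,v)$ is an entropy solution on $I$ and, for a.e. $t$, the field $\rho v-m$ is balanced, $E(\rho,v)=\mathcal E$, and
\begin{equation}\label{close}
\|\sqrt\rho\,v-X\|_{L^2}^2\le\int_{B_L}\Big(\tr T-\frac{2m\cdot X}{\sqrt\rho}+|X|^2\Big)dx+\delta(t).
\end{equation}
\end{proposition}

\begin{proof}
Write $V=V_\rho$. We divide the proof into four steps.

\emph{Step 1. The energy flux.} Let $U=\Omega e_3\times x$. Then $\dot\rho=-\dv(m-\rho U)$ and $\partial_t\mathfrak e=\dot{\mathfrak e}-\dv(\mathfrak eU)$. By \eqref{newton}, $\int\rho U\cdot\nabla V=0$, so $\mathcal E'=\int(\dot{\mathfrak e}+m\cdot\nabla V)$. Fix $0\le\chi_0\in C_c^\infty(B_L)$ with $\int\chi_0=1$, and put
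\[
q=\mathfrak eU-\Phi'(\rho)m-\mathcal B_L\big[\dot{\mathfrak e}+m\cdot\nabla V-\mathcal E'\chi_0\big].
\]
Then $q$ is continuous, $|q|\lesssim d^{N+1}$, and
\begin{equation}\label{suben}
\partial_t\mathfrak e+\dv\big(q+\Phi'(\rho)m\big)+m\cdot\nabla V=\mathcal E'\chi_0\le0 .
\end{equation}
Let $\mathcal H=\Phi'(\rho)+V$. For $p=(t,x)\in I\times B_L$ and $v\in\R^3$ define
\[
z_p(v)=\rho(p)\Big(v,\ v\otimes v,\ \big(\tfrac12|v|^2+\mathcal H(p)\big)v\Big),\qquad\zeta_0=(m,T,q+\mathcal Hm).
\]
These take values in a space of dimension $12$. Suppose that a bounded $\tilde\zeta=(\tilde m,\tilde T,\tilde Q)$ vanishes for $|x|\ge L$ and solves
\begin{equation}\label{lin}
\dv\tilde m=0,\qquad\partial_t\tilde m+\dv\tilde T=0,\qquad\tfrac12\partial_t\tr\tilde T+\dv\tilde Q=0,
\end{equation}
and that $(\zeta_0+\tilde\zeta)(p)=z_p(v(p))$ a.e. Then \eqref{sub}, \eqref{suben} and the identity $\tilde m\cdot\nabla V=\dv(V\tilde m)$ give \eqref{EP} and \eqref{entropy}. Split $I$ into a locally finite family of bounded intervals $J$ with $\overline J\subset I$. It suffices to construct $\tilde\zeta$ on each $\mathcal U=J\times B_L$ as a weak-$*$ limit of solutions of \eqref{lin} in $C_c^\infty(\mathcal U)$, since the pieces can then be added.

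\emph{Step 2. The convex hull.} Let $\mathcal C_p$ be the convex hull of $\{z_p(v):|v|\le\Gamma\}$. We claim that $\zeta_0(p)\in\operatorname{int}\mathcal C_p$ for all $p\in\mathcal U$ if $\Gamma$ is large. The quantities
\[
u=m/\rho,\qquad\Theta=R/\rho,\qquad c=R^{-1}\big(q-\tfrac12(\tr T)u\big)-u
\]
are bounded on $\mathcal U$. Let $\Theta$ have eigenvalues $\theta_i>0$ and orthonormal eigenvectors $o_i$, and let $c_i=c\cdot o_i$. The mean-zero probability measure on the two roots of $y^2-2c_iy-3\theta_i$ has second moment $3\theta_i$ and third moment $6\theta_ic_i$. Place it on the line $u+yo_i$, and average over $i=1,2,3$. The resulting measure has mean $u$ and covariance $\Theta$, and $\frac12|v-u|^2(v-u)$ has mean $\Theta c$. Hence $\frac12\rho|v|^2v$ has mean $\frac12(\tr T)u+R(u+c)=q$, and $z_p(v)$ has mean $\zeta_0(p)$. The atoms are bounded in terms of $u,\Theta,c$. The same argument applies to all vectors near $\zeta_0(p)$, which proves the claim.

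The set $\mathcal C_p$ is the image of a fixed compact convex set under an invertible linear map that is continuous in $p$. So $\{(p,\zeta):\zeta\in\operatorname{int}\mathcal C_p\}$ is open.

\emph{Step 3. Localized waves.} Let $v_1\ne v_2$, $\xi=v_1-v_2$ and $\bar v=\frac12(v_1+v_2)$. Then
\[
z_p(v_1)-z_p(v_2)=\rho(p)\big(\xi,\ \xi\otimes\bar v+\bar v\otimes\xi,\ \beta\xi+(\xi\cdot\bar v)\bar v\big),
\]
where $\beta=\frac12|\bar v|^2+\frac18|\xi|^2+\mathcal H(p)$. Choose a unit vector $\nu\perp\xi$ and put $\mathsf W=\xi\otimes\nu-\nu\otimes\xi$. For $\varphi\in C_c^\infty(\mathcal U)$ define
\begin{gather*}
\tilde m=\mathsf W\nabla\Delta\varphi,\qquad\mathsf N=-(\partial_t+\bar v\cdot\nabla)\big(\mathsf W\nabla^2\varphi-\nabla^2\varphi\,\mathsf W\big),\\
\tilde T=\tilde m\otimes\bar v+\bar v\otimes\tilde m+\mathsf N,\qquad\tilde Q=\beta\tilde m+(\tilde m\cdot\bar v)\bar v+\mathsf N\bar v .
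\end{gather*}
Here $\dv\tilde m=0$, the matrix $\mathsf N$ is symmetric and traceless, and $\dv\mathsf N=-(\partial_t+\bar v\cdot\nabla)\tilde m$. Thus \eqref{lin} holds. Let $\vartheta$ be smooth and $1$-periodic with mean zero, and let $\vartheta_3$ be periodic with $\vartheta_3'''=\vartheta$. For $\chi\in C_c^\infty(\mathcal U)$, the choice $\varphi=\rho(p)\chi\,n^{-3}\vartheta_3(n\nu\cdot(x-t\bar v))$ gives
\begin{equation}\label{wave}
\tilde\zeta=\chi\,\vartheta\big(n\nu\cdot(x-t\bar v)\big)\big(z_p(v_1)-z_p(v_2)\big)+O(1/n).
\end{equation}

\emph{Step 4. Iteration.} Call $\zeta=(m_\zeta,T_\zeta,Q_\zeta)$ admissible if $\zeta-\zeta_0\in C_c^\infty(\mathcal U)$ solves \eqref{lin} and $\zeta(p)\in\operatorname{int}\mathcal C_p$ on $\mathcal U$. Put
\[
\Delta_\zeta=\tr T_\zeta-|m_\zeta|^2/\rho,\qquad\mathcal J(\zeta)=\int_{\mathcal U}\Delta_\zeta .
\]
By Carath\'eodory's theorem, any element $\zeta(p)$ of $\mathcal C_p$ is a convex combination $\sum_{i=1}^{13}\alpha_iz_p(v_i)$, and then
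\begin{equation}\label{var}
\Delta_\zeta(p)=\rho(p)\sum_{i<j}\alpha_i\alpha_j|v_i-v_j|^2 .
\end{equation}
Let $\zeta$ be admissible, so that $\Delta_\zeta>0$, and fix $p$. After relabelling, $\rho\alpha_1\alpha_2|v_1-v_2|^2\ge\Delta_\zeta/78$ at $p$. The segment $\zeta(p)+[-\frac{\alpha_1}2,\frac{\alpha_2}2](z_p(v_1)-z_p(v_2))$ lies in $\operatorname{int}\mathcal C_p$. Choose $\vartheta$ with values in $[-\frac{\alpha_1}2,\frac{\alpha_2}2]$ and $\int_0^1\vartheta^2\ge\alpha_1\alpha_2/8$. On any sufficiently small space-time ball centered at $p$, take a cutoff $0\le\chi\le1$ equal to $1$ on half of the ball. For large $n$, adding the wave \eqref{wave} preserves admissibility, and the integral of $|\tilde m|^2/\rho$ over the ball is at least an absolute constant times that of $\Delta_\zeta$.

By Vitali's covering theorem, finitely many disjoint such balls carry half of $\mathcal J(\zeta)$. Let $\tilde\zeta$ be the sum of their waves. By \eqref{lin} and compact support, $\int\tr\tilde T\,dx=0$ and $\tilde m$ is balanced for each $t$. Hence
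\[
\mathcal J(\zeta+\tilde\zeta)=\mathcal J(\zeta)-\int_{\mathcal U}\frac{|\tilde m|^2}\rho-2\int_{\mathcal U}\frac{m_\zeta\cdot\tilde m}\rho .
\]
The last term tends to zero as $n\to\infty$, and so does $\sup_t|\int\tilde m\cdot X/\sqrt\rho\,dx|$. Starting from $\zeta_0$, we obtain admissible $\zeta_j$ whose increments $\tilde\zeta_j=\zeta_{j+1}-\zeta_j$ satisfy
\begin{gather*}
\mathcal J(\zeta_{j+1})\le(1-c_0)\mathcal J(\zeta_j),\qquad\int_{\mathcal U}\frac{|\tilde m_j|^2}\rho\le2\mathcal J(\zeta_j),\\
\sup_t\Big|\int\frac{\tilde m_j\cdot X}{\sqrt\rho}\,dx\Big|\le2^{-j-2}\min_{\overline J}\delta,
\end{gather*}
with an absolute constant $c_0>0$. So $m_{\zeta_j}/\sqrt\rho$ converges in $L^2(\mathcal U)$. A subsequence of $\zeta_j$ converges weak-$*$ to some $\zeta$, with $\zeta(p)\in\mathcal C_p$ a.e. and $\mathcal J(\zeta)=0$. By \eqref{var}, $\zeta(p)=z_p(v(p))$ a.e., where $v=m_\zeta/\rho$. Finally, for a.e. $t$ we have $\int\rho|v|^2dx=\int\tr T\,dx$, the field $\rho v-m$ is balanced, and $|\int(\rho v-m)\cdot X/\sqrt\rho\,dx|\le\delta/2$. This gives the remaining assertions.
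\end{proof}

\section{The forced linearized problem}

Let $(\rho_*,v_*)$ be a rotating star. Put $D=B_{L_0}\supset\overline G$, $V_*=V_{\rho_*}$ and $w=\Phi'(\rho_*)$, and let $k=\rho_*/P'(\rho_*)$ on $G$. By \eqref{steady}, $w$ is Lipschitz on $\R^3$. By \eqref{P0},
\[
P'(\rho_*)\approx w,\qquad\rho_*\approx w^{1/(\gamma_0-1)},\qquad k\approx\rho_*^{2-\gamma_0}\quad\text{in }G.
\]
Since $\nabla\rho_*=k\nabla w$ and $\gamma_0<2$, we have $\rho_*\in C^1(\R^3)$. Define the continuous matrix field $A$ by
\[
An=2\omega\,e_3\times n+(n\cdot\nabla\omega)\,e_3\times x .
\]
For $\lambda>0$, a scalar $\sigma\in C_c^\infty(G)$ and a vector $n\in C_c^\infty(G)$, put
\begin{gather*}
\mathcal N(\sigma,n)=\lambda n+An+\nabla\big(P'(\rho_*)\sigma\big)-\sigma\nabla w+\rho_*\nabla V_\sigma,\\
\mathcal Ln=\mathcal N(-\lambda^{-1}\dv n,\ n).
\end{gather*}
This is the linearized momentum equation at growth rate $\lambda$.

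We call $\lambda>0$ \emph{exceptional} if there is a field $\psi\in L^\infty_{loc}(D)$, axisymmetric in case (A) and not a.e. zero on $G$, such that $\dv\psi$ is a Radon measure in $D$ and
\begin{equation}\label{adj}
\lambda(\lambda+A^T)\psi+\nabla\phi=0\quad\text{in }G,
\end{equation}
where
\[
\phi=-P'(\rho_*)\dv\psi-\psi\cdot\nabla w+V_\tau,\qquad\tau=-\dv(\rho_*\psi).
\]
Note that $V_\tau$ is bounded, because $\rho_*\psi$ is bounded and compactly supported.

\begin{lemma}\label{count}
The set of exceptional $\lambda$ is at most countable.
\end{lemma}

\begin{proof}
By \eqref{adj}, $\phi$ is a function with bounded gradient in $G$. We first show that $\phi$ is bounded. For $x\in G$ put $\delta=w(x)/(2\operatorname{Lip}w)$. The ball of radius $\delta$ about $x$ lies in $G$. On it, $P'(\rho_*)\approx\delta$ and
\[
\dv\psi=-\big(\phi(x)+O(1)\big)/P'(\rho_*).
\]
Testing with a nonnegative bump function of integral one on this ball gives $(|\phi(x)|-C)/\delta\lesssim\|\psi\|_{L^\infty(G)}/\delta$. So $\phi$ is bounded.

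The measure $\tau=-\rho_*\dv\psi-\psi\cdot\nabla\rho_*$ vanishes outside $G$ and equals $k(\phi-V_\tau)$ in $G$. In particular $|\tau|\lesssim k$. Let $(\psi',\tau')$ correspond to an exceptional value $\lambda'$. We claim that
\begin{equation}\label{ibp}
\int_G\rho_*\psi'\cdot\nabla\phi=\int_G\tau'\phi=\int_G\Big(\frac{\tau\tau'}k+\tau'V_\tau\Big)=:\mathsf c .
\end{equation}
To see this, multiply $\phi$ by a cutoff $\chi(w/\epsilon)$ that vanishes for $w\le\epsilon$ and equals $1$ for $w\ge2\epsilon$. The error term is at most $C\sup_{w\le2\epsilon}\rho_*/\epsilon$, which tends to zero because $\gamma_0<2$. The form $\mathsf c$ is symmetric in the two solutions.

In case (A), the $\theta$-component of \eqref{adj} reads $\lambda\psi_\theta=2\omega\psi_r$. So the meridional part $\xi=\psi_re_r+\psi_3e_3$ is nonzero, and
\[
\lambda^2\xi+2\omega(2\omega+r\omega')\psi_re_r+\nabla\phi=0 .
\]
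Multiply by $\rho_*\psi'$, integrate, and subtract the same identity with the two solutions exchanged. By \eqref{ibp} we get $(\lambda^2-\lambda'^2)\int\rho_*\xi\cdot\xi'=0$. An orthogonal family in $L^2(G,\rho_*dx)$ is countable.

In case (B), $A$ is antisymmetric. Put $\mathsf a=\int\rho_*\psi\cdot\psi'$ and $\mathsf b=\int\rho_*\psi'\cdot A^T\psi$. Then $\lambda^2\mathsf a+\lambda\mathsf b+\mathsf c=0$ and $\lambda'^2\mathsf a-\lambda'\mathsf b+\mathsf c=0$, so $\mathsf c=-\lambda\lambda'\mathsf a$. Consequently, on the linear span of all the pairs $(\tau,\eta)=(\tau,\lambda\psi|_G)$,
\[
\int_G\Big(\frac{\tau^2}k+\rho_*|\eta|^2\Big)=-\int\tau V_\tau .
\]
Since $k$ is bounded, the right side is a compact quadratic form with respect to the Hilbert norm on the left. So the span is finite dimensional. Each pair is an eigenvector, with eigenvalue $\lambda$, of the linear map
\[
(\tau,\eta)\mapsto\big(-\dv(\rho_*\eta),\ -A^T\eta-\nabla(\tau/k+V_\tau)\big).
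\]
Hence there are only finitely many exceptional values in this case.
\end{proof}

\begin{proposition}\label{solve}
Let $\lambda>0$ be non-exceptional. Let $F=\dv Z_0+f$, where $Z_0\in C_c(G)$ is symmetric and $f$ is continuous and vanishes outside $G$. In case (A) assume that $F$ is axisymmetric. For every $\eta>0$ there exist a field $n\in C_c^\infty(G)$, axisymmetric in case (A), and symmetric tensors $0\le R_1\in C_c^\infty(D)$ and $Z\in C_0(D)$, such that
\[
\mathcal Ln+\dv(R_1+Z)=F\quad\text{in }\R^3,\qquad\int\tr R_1+\|Z\|_{L^\infty}\le\eta .
\]
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the space of distributions $\dv Z+f'$ with $Z,f'\in C_0(D)$ and $Z$ symmetric. Give it the quotient norm $\inf(\|Z\|_{L^\infty}+\|f'\|_{L^\infty})$. Let $\mathcal K\subset\mathcal Y$ be the convex set of all $\mathcal Ln+\dv R_1$, with $n$ and $R_1$ as in the statement and $\int\tr R_1\le\eta/2$. We claim that $F\in\overline{\mathcal K}$.

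If not, there is $\ell\in\mathcal Y^*$ with $0\le\sup_{\mathcal K}\ell<\ell(F)$. In case (A), both $\mathcal K$ and $F$ are invariant under rotations about the axis, so by averaging we may assume that $\ell$ is invariant. By the Riesz representation theorem,
\[
\ell(\dv Z+f')=\int Z:d\nu+\int f'\cdot d\psi
\]
for finite measures $\nu,\psi$ on $D$. Taking $f'=-\dv Z$ shows that $\nu=-\sym\nabla\psi$. Since $\ell$ is bounded above on $\mathcal K$, we have $\ell(\dv R_1)\le C\int\tr R_1$ for all $R_1\ge0$. That is,
\[
\sym\nabla\psi+C\,\Id\ge0 .
\]
So every mollification $u$ of $\psi+Cx$ is monotone: $u(x)\cdot(y-x)\le u(y)\cdot(y-x)$. Integrate this in $y$ over the ball of radius $\delta$ centered at $x+2\delta u(x)/|u(x)|$. We get $|u(x)|\lesssim\delta^{-3}\|u\|_{L^1}$. Hence $\psi\in L^\infty_{loc}(D)$. Also $\dv\psi=-\tr\nu$ is a measure.

Next, $\ell(\mathcal Ln)=0$ for all allowed $n$, since they form a linear space. In case (A) this extends to all $n\in C_c^\infty(G)$ by invariance. With $\sigma=-\lambda^{-1}\dv n$ we have $\int\rho_*\psi\cdot\nabla V_\sigma=\int\sigma V_\tau$, so
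\[
0=\ell(\mathcal Ln)=\int n\cdot(\lambda+A^T)\psi+\langle\phi,\sigma\rangle .
\]
This is \eqref{adj}. As $\lambda$ is not exceptional, $\psi=0$ on $G$. Then $\nu=0$ on $G$ and $\ell(F)=0$, a contradiction. The claim is proved.

It remains to remove the zeroth order error. For $F'\in\mathcal Y$, let $\mathsf m(F')\in\R^6$ be its total force and torque. The map $\mathsf m$ is continuous and vanishes on every $\dv R_1$. So $\mathsf m(F)$ lies in the finite dimensional space $\mathcal I=\{\mathsf m(\mathcal Ln)\}$. Fix a linear right inverse of $n\mapsto\mathsf m(\mathcal Ln)$ on $\mathcal I$. Choose $n,R_1$ so that $F'=F-\mathcal Ln-\dv R_1$ is very small in $\mathcal Y$. Since $\mathsf m(F')\in\mathcal I$, we can use the right inverse to correct $n$ so that $F'$ is balanced and still small. Then $F'=\dv Z'+f'$ with $Z',f'$ small and $f'$ balanced. Take $Z=Z'+\mathcal S_{L_0}f'$.
\end{proof}

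\section{The envelope and nonlinear instability}

Let $M$ be the mass of the star and let $L\ge4L_0+1$. Define
\begin{gather*}
h_L=c_NL^{-3}\Big(\frac{|x|}L-\frac12\Big)_+^Nd^N,\qquad\varrho=h_L+L^{-6}d^N,\\
p_L(x)=M\int_{|x|}^\infty\frac{h_L(y)}{y^2}\,dy,\qquad m_L=\beta_0L^{-3/2}\,d\,h_L\;e_3\times x .
\end{gather*}
Here $c_N$ is such that $\int h_L=1$, and $\beta_0>0$ is a small constant. Thus $h_L$ is the shell, $L^{-6}d^N$ is a thin gas filling it, $p_L$ is the stress that holds it up, and $m_L$ is its rotation. For large $L$, the mass $M_L=\int\varrho$ lies in $[1,2]$.

\begin{lemma}\label{env}
Let $\bar\rho\ge0$ be continuous, of mass $M$, and supported in $\overline D$. The following hold with $\beta_0$ and all constants independent of $L$.
\begin{itemize}
\item[(i)] $p_L\approx L^{-4}d^{N+1}$, $\varrho\lesssim L^{-3}d^N$, and $\varrho\lesssim L^{-2}p_L$ on $D$.
\item[(ii)] The force $F_L[\bar\rho]=\nabla p_L+\varrho\nabla V_{\bar\rho}+\bar\rho\nabla V_\varrho$ is balanced, and $|F_L[\bar\rho]|\lesssim L^{-6}d^N$. Hence $|\mathcal S_LF_L[\bar\rho]|\lesssim p_L/L$.
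\item[(iii)] $\dv m_L=0$, $\int m_L=0$ and $|m_L|^2\le\frac18h_Lp_L$. Moreover $\int x\times m_L=J_Le_3$, where $J_L=c\sqrt L$ with $c>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow by scaling; note that $|m_L|^2/h_L\lesssim\beta_0^2L^{-4}d^{N+2}$. In (ii), the force is balanced by \eqref{newton}. By Newton's theorem $\nabla V_{h_L}=0$ on $D$. Therefore
\[
F_L[\bar\rho]=h_L\big(\nabla V_{\bar\rho}-Mx/|x|^3\big)+L^{-6}\big(d^N\nabla V_{\bar\rho}+\bar\rho\nabla V_{d^N}\big).
\]
The first bracket is $O(L^{-3})$ for $|x|\ge L/2$, and $|\nabla V_{d^N}|\lesssim L_0$ on $D$. Now apply Lemma \ref{anti}.
\end{proof}

We will use the following consequence of the Cauchy-Schwarz inequality, in which terms with $\rho_i=0$ and $m_i=0$ are omitted:
\begin{equation}\label{conv}
\frac{(\sum m_i)\otimes(\sum m_i)}{\sum\rho_i}\le\sum\frac{m_i\otimes m_i}{\rho_i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
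We choose $L$, then $\lambda\le1$, then $\eta$, and finally an amplitude $a_0$. Constants $C_*$ are independent of all four, and constants $C_L$ may depend on $L$. For a field $y$ put $D_\lambda y=\partial_t(e^{\lambda t}O_ty)|_{t=0}$. If $y$ is axisymmetric, then $D_\lambda y=\lambda y$. In case (A), the fields $g_0,f_0,f_1,b_0,n,\sigma$ below are all taken axisymmetric.

\emph{Step 1. The growing envelope.} After a reflection, we may assume that $\omega>0$ at some point $x_0\in G$ off the axis. Choose $g_0,f_0\in C_c^\infty(G)$ with
\[
\int g_0=1,\qquad\int f_0=0,\qquad\int x\times f_0=e_3,\qquad\omega_0:=\int f_0\cdot v_*>0 .
\]
In case (A), take $f_0=\chi\,e_3\times x$ with $\chi\ge0$ supported in a thin torus through $x_0$. In case (B), take $f_0=\chi(|x-x_0|)\,e_3\times(x-x_0)$. Fix a radial $\bar g\in C_c^\infty(D)$ with $\int\bar g=1$, and put
\begin{gather*}
b_0=\mathcal B_{L_0}(g_0-\bar g),\qquad b_1=\mathcal B_L(M_L\bar g-\varrho),\\
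b=M_Lb_0+b_1,\qquad m_e=m_L+\lambda b .
\end{gather*}
Then $b_0\in C_c^\infty(D)$, the field $b_1$ is radial and hence balanced, and $|b|\le C_Ld^{N+1}$. Choose $f_1\in C_c^\infty(G)$ with $|f_1|\le C_*$ such that $M_LD_\lambda b_0-f_1$ is balanced. Since
\[
D_\lambda m_e=\lambda m_L+\lambda^2b_1+\lambda M_LD_\lambda b_0,
\]
the field $D_\lambda m_e-\lambda(J_Lf_0+f_1)$ is balanced and bounded by $C_L\lambda d^N$. Define
\[
S_e=p_L\Id-\mathcal S_L\big[F_L[\rho_*]+D_\lambda m_e-\lambda(J_Lf_0+f_1)\big].
\]
Then
\begin{equation}\label{enveq}
\begin{gathered}
D_\lambda\varrho+\dv m_e=\lambda M_Lg_0,\\
D_\lambda m_e+\dv S_e+\varrho\nabla V_*+\rho_*\nabla V_\varrho=\lambda(J_Lf_0+f_1).
\end{gathered}
\end{equation}
By Lemma \ref{env}, $|S_e-p_L\Id|\le(C_*/L+C_L\lambda)p_L$. For $L$ large and $\lambda<\lambda_0(L)$ we therefore have $|S_e|\le C_*p_L$ and
\begin{equation}\label{margin}
S_e-\frac{m_L\otimes m_L}{h_L}-\frac{\lambda^2\,b\otimes b}{L^{-6}d^N}-P'(\rho_*)\varrho\,\Id\ge\frac12p_L\Id .
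\end{equation}

\emph{Step 2. The response of the star.} Let $\lambda<\lambda_0$ be non-exceptional; by Lemma \ref{count} this excludes only countably many values. Let $\eta=\min\{\lambda,\frac14\min_{\overline D}p_L\}$. Apply Proposition \ref{solve} to
\[
F=\mathcal N(M_Lg_0,0)+\lambda M_Lg_0v_*-\lambda(J_Lf_0+f_1),
\]
and put $\sigma=-M_Lg_0-\lambda^{-1}\dv n\in C_c^\infty(G)$. Then
\begin{equation}\label{stareq}
\begin{gathered}
\lambda\sigma+\dv n=-\lambda M_Lg_0,\\
\mathcal N(\sigma,n)-\lambda M_Lg_0v_*+\dv(R_1+Z)=-\lambda(J_Lf_0+f_1).
\end{gathered}
\end{equation}
Let $y=n+\sigma v_*$ and
\[
S_\sigma=n\otimes v_*+v_*\otimes n+\sigma v_*\otimes v_*+P'(\rho_*)\sigma\,\Id .
\]
In both cases (A) and (B) we have
\[
D_\lambda\sigma+v_*\cdot\nabla\sigma=\lambda\sigma,\qquad D_\lambda y+v_*\cdot\nabla y=\lambda y+\omega\,e_3\times y .
\]
Using also $\dv v_*=0$ and \eqref{steady}, we find
\begin{gather*}
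D_\lambda\sigma+\dv y=\lambda\sigma+\dv n,\\
D_\lambda y+\dv S_\sigma+\sigma\nabla V_*+\rho_*\nabla V_\sigma=\mathcal N(\sigma,n)+(\lambda\sigma+\dv n)v_* .
\end{gather*}
Set $\rho_1=\sigma+\varrho$, $m_1=y+m_e$ and $S_1=S_\sigma+R_1+Z+S_e$. Adding \eqref{enveq} and \eqref{stareq} gives
\begin{equation}\label{first}
D_\lambda\rho_1+\dv m_1=0,\qquad D_\lambda m_1+\dv S_1+\rho_1\nabla V_*+\rho_*\nabla V_{\rho_1}=0 .
\end{equation}

\emph{Step 3. The subsolution.} Let $S_*=\rho_*v_*\otimes v_*+P(\rho_*)\Id$ and $S_2=-\mathcal S_L[\rho_1\nabla V_{\rho_1}]$. For $t<0$ put $a=a_0e^{\lambda t}$ and
\[
(\rho,m,S)=O_t\big(\rho_*+a\rho_1,\ \ \rho_*v_*+am_1,\ \ S_*+aS_1+a^2S_2\big).
\]
By \eqref{first}, this solves \eqref{sub} exactly. We check that $R$ is positive, omitting $O_t$ from the notation. Since $\sigma$ has compact support in $G$, we have $\rho_*+a\sigma\ge\rho_*/2$ for small $a$. Apply \eqref{conv} to the three pairs
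\[
\big(\rho_*+a\sigma,\ (\rho_*+a\sigma)v_*+an\big),\qquad(ah_L,\ am_L),\qquad(aL^{-6}d^N,\ a\lambda b).
\]
The first contributes $(\rho_*+a\sigma)v_*\otimes v_*+a(n\otimes v_*+v_*\otimes n)+O(a^2)$, where the last term is supported in $G$. As $a\to0$,
\[
P(\rho)=P(\rho_*)+aP'(\rho_*)(\sigma+\varrho)+o(a)\,d^{N+1}.
\]
This holds in $D$ because $P'$ is uniformly continuous on bounded sets, and outside $D$ because $P(a\varrho)\lesssim a^{\gamma_0}d^{N+1}$. Now use $R_1\ge0$, $|Z|\le p_L/4$ and \eqref{margin}. We obtain
\[
R\ge\big(\tfrac14ap_L-o(a)\,d^{N+1}\big)\Id\ge\tfrac18ap_L\Id
\]
if $a_0$ is small. The other bounds in Definition \ref{defsub} are clear. So $(\rho,m,S)$ is a subsolution on $(-\infty,0)$.

\emph{Step 4. The energy decreases.} We have $\mathcal E(t)=\mathsf E(a)$, where $\mathsf E\in C^1([0,a_0])$ and $\mathsf E(0)=E(\rho_*,v_*)$. Let $\mathfrak b=w+V_*+\frac12|v_*|^2$. Differentiating at $a=0$ gives
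\begin{align*}
\mathsf E'(0)={}&\int(n\cdot v_*+\mathfrak b\sigma)+\frac12\int\tr(R_1+Z+S_e)\\
&+\int\Big(w-\frac32P'(\rho_*)+V_*\Big)\varrho .
\end{align*}
The last two integrals are bounded by $C_*$. To evaluate the first, we pair the second equation of \eqref{stareq} with $v_*$. By \eqref{steady},
\[
A^Tv_*=(2\omega^2r+\omega\omega'r^2)e_r=\nabla\mathfrak b\quad\text{in }G.
\]
The pressure term contributes nothing, because $\dv v_*=0$. Moreover,
\[
\int\big(\rho_*v_*\cdot\nabla V_\sigma-\sigma v_*\cdot\nabla w\big)=0 .
\]
In case (A), both terms vanish by axisymmetry. In case (B), the field $v_*$ is rigid, so by \eqref{newton} the integral equals $-\int\sigma v_*\cdot\nabla(V_*+w)$, which is zero by \eqref{steady}. Hence
\[
\langle\mathcal N(\sigma,n),v_*\rangle=\lambda\int n\cdot v_*-\int\mathfrak b\dv n=\lambda\int(n\cdot v_*+\mathfrak b\sigma)+\lambda M_L\int\mathfrak bg_0 .
\]
Also $|\langle\dv(R_1+Z),v_*\rangle|\le C_*\eta\le C_*\lambda$. Dividing by $\lambda$, we conclude that
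\[
\mathsf E'(0)\le-\omega_0J_L+C_* .
\]
Since $J_L=c\sqrt L$, we may choose $L$ at the outset so large that $\mathsf E'(0)\le-2$. Then $\mathsf E'\le-1$ on $[0,a_0]$ for small $a_0$.

\emph{Step 5. Conclusion.} Apply Proposition \ref{ci} with $X=\sqrt{O_t\rho_*}\,v_*$ and $\delta=a$. We get an entropy solution with $E(\rho,v)=\mathsf E(a)\le E(\rho_*,v_*)-a$. Omit $O_t$ again. We have $\rho\ge\rho_*/2$, while $\rho-\rho_*$, $m-\rho_*v_*$ and $\tr T-\rho_*|v_*|^2$ are all $O(a)$ uniformly. Hence $m\cdot X/\sqrt\rho=\rho_*|v_*|^2+O(a)$, and the right side of \eqref{close} is $O(a)$. This proves \eqref{upper}. The mass, momentum and angular momentum are constant, so letting $t\to-\infty$ shows that they are those of the star. Finally, $\rho\ge ah_L$ and $h_L\lesssim L^{-3}$. For large $L$, the mass outside any ball of radius $L_0$ is therefore at least $a/2$. This completes the proof of \eqref{lower}.
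\end{proof}

\section{Spin-down and confined stability of slowly rotating stars}

Assume \eqref{P0} and \eqref{P1}. Let $\rho_\mu$ be a stable non-rotating star of mass $M$, with support in $D=B_{L_0}$. Let $F$ be the inverse of $\Phi'$, extended by zero to negative arguments. Then $F\in C^1(\R)$, $\rho_\mu=F(W^0)$, and $W^0<0$ outside the support of $\rho_\mu$. Put $k=F'(W^0)$ and $\bar\varphi=\int k\varphi/\int k$. We use the following result from \cite[Section 4]{LWZ}. The form
\begin{equation}\label{Q}
\mathcal Q(\varphi)=\frac1{4\pi}\int|\nabla\varphi|^2-\int k(\varphi-\bar\varphi)^2,\qquad\varphi\in\dot H^1(\R^3),
\end{equation}
is nonnegative, and its kernel is spanned by $\partial_iV_{\rho_\mu}$, $i=1,2,3$.

\begin{lemma}\label{branch}
For small $|s|$ there is a $C^1$ curve $s\mapsto(\rho^s,c_s)\in C(\overline D)\times\R$ with $\rho^0=\rho_\mu$, such that $\rho^s=F(W^s)$ in $D$. Each $\rho^s$ is axisymmetric, even in $x_3$, compactly supported in $D$, and of mass $M$. Moreover $\frac d{ds}E(\rho^s,v^s)>0$ for small $s>0$.
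\end{lemma}

\begin{proof}
For axisymmetric $u\in C(\overline D)$ that is even in $x_3$, let $\rho=F(c+\frac12s^2r^2-u)1_D$. Consider the equations $u=V_\rho$ and $\int\rho=M$ for $(u,c)$. Their linearization at $s=0$ is a compact perturbation of the identity. An element of its kernel has $c=\bar u$ and $u=V_{k(\bar u-u)}$, so $u\in\ker\mathcal Q$. By symmetry $u=0$. The implicit function theorem gives the curve.

Let $\mathsf I(s)=\int\rho^sr^2$. Where $\partial_s\rho^s\ne0$ we have $\Phi'(\rho^s)+V_{\rho^s}=c_s+\frac12s^2r^2$. Hence $\frac d{ds}E(\rho^s,v^s)=s(\mathsf I+s\mathsf I')$, which is positive for small $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spin}]
We work with $\Omega=0$. Fix $s_1\in(0,s_0)$ such that $(\rho^{s_1},v^{s_1})$ is within $\varepsilon/10$ of $(\rho_\mu,0)$. On $[s_1,s_0]$ we have $\frac d{ds}E(\rho^s,v^s)\ge2c_1>0$. We choose the parameters in the following order.
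\begin{itemize}
\item First a small constant $a>0$.
\item Then $L\ge1/a$, so large that $aJ_L\ge2s_0\max\mathsf I+1$.
\item Then a mollification $\bar\rho^s$ of $\rho^s$ in the variable $s$. We write $o(1)$ for terms that vanish as $\bar\rho\to\rho$ in $C^1([s_1,s_0];C(\overline D))$.
\item Finally a small $\lambda>0$.
\end{itemize}

\emph{Step 1. The static part.} Let $\rho=\bar\rho^s+a\varrho$ and
\[
Z^s=\mathcal S_L\Big[aF_L[\bar\rho^s]+a^2\varrho\nabla V_\varrho+\bar\rho^s\nabla V_{\bar\rho^s}-\rho^s\nabla V_{\rho^s}\Big].
\]
The bracket equals $a\nabla p_L+\rho\nabla V_\rho-\rho^s\nabla V_{\rho^s}$. Hence
\[
S^s=\rho^sv^s\otimes v^s+\big(P(\rho^s)+ap_L\big)\Id-Z^s
\]
satisfies $\dv S^s+\rho\nabla V_\rho=0$. We have $|\nabla V_\varrho|\lesssim L^{-2}$. Since $\int\partial_s\bar\rho^s=0$, the proof of Lemma \ref{env}(ii) also gives $|\partial_sF_L[\bar\rho^s]|\lesssim L^{-6}d^N$. Therefore
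\[
|Z^s|+|\partial_sZ^s|\le(Ca+o(1))\,ap_L,
\]
with $C$ independent of $a$ and $L$. Outside $D$ we have $P(a\varrho)\lesssim a^{\gamma_0}L^{-3\gamma_0}d^{N+1}\lesssim a^{\gamma_0}p_L$; this is where $\gamma_0\ge\frac43$ is used. Together with Lemma \ref{env}(i) in $D$, this gives
\[
|P(\rho)-P(\rho^s)|\le(Ca^{\gamma_0-1}+o(1))\,ap_L .
\]
Let $\mathcal E_0(s)$ be the energy formed from $\rho$ and $S^s$ as in Definition \ref{defsub}. Then
\[
\mathcal E_0'(s)=\int\frac12\tr\partial_sS^s+\Big(\Phi'(\rho)-\frac32P'(\rho)+V_\rho\Big)\partial_s\bar\rho^s .
\]
As $a\to0$ and $\bar\rho\to\rho$, this tends uniformly to $\frac d{ds}E(\rho^s,v^s)$. So we may assume that $\mathcal E_0'\ge c_1$.

\emph{Step 2. The slow motion.} For $t>0$ let $s=s(t)=s_1+(s_0-s_1)e^{-\lambda t}$, and put
\begin{gather*}
m=\bar\rho^sv^s+j(s)\,m_L+s'(t)\,b^s,\qquad b^s=-\mathcal B_{L_0}\partial_s\bar\rho^s,\\
j(s)=\frac1{J_L}\Big(s_0\mathsf I(s_0)-s\int\bar\rho^sr^2\Big).
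\end{gather*}
Then $|j|\le a$ and $\partial_t\rho+\dv m=0$. The field $b^s$ is invariant under the reflections in the three coordinate planes, so it is balanced. Hence $\int m=0$ and $\int x\times m=s_0\mathsf I(s_0)e_3$ for all $t$, and $\partial_tm$ is balanced. Set
\[
S=S^{s(t)}-\mathcal S_L[\partial_tm].
\]
Then \eqref{sub} holds. Since $s''=-\lambda s'$ and $|s'|\lesssim\lambda$, we have $|\partial_tm|\le C'|s'|d^N$ and $|\partial_t^2m|\le C'\lambda|s'|d^N$, with $C'$ independent of $\lambda$.

Apply \eqref{conv} to the pairs $(\bar\rho^s,\bar\rho^sv^s)$, $(ah_L,jm_L)$ and $(aL^{-6}d^N,s'b^s)$. By Step 1 and Lemma \ref{env}(iii), we get $R\ge\frac12ap_L\Id$ for small $\lambda$. Moreover,
\[
\mathcal E'(t)\le-c_1|s'|+C'\lambda|s'|\le0 .
\]
So $(\rho,m,S)$ is a subsolution on $(0,\infty)$ with non-increasing energy.

\emph{Step 3. Conclusion.} Apply Proposition \ref{ci} with $X=\sqrt{\rho^{s(t)}}\,v^{s(t)}$ and $\delta=a$. As the parameters tend to their limits in the stated order, we have, uniformly in $t$,
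\[
\|\rho-\rho^s\|_{L^1\cap L^\infty}\to0,\qquad\int\tr T-\int|X|^2\to0,\qquad\sup_D\Big|\frac m{\sqrt\rho}-X\Big|\to0 .
\]
By \eqref{close}, we can thus arrange that $(\rho,v)(t)$ is within $\varepsilon/10$ of $(\rho^{s(t)},v^{s(t)})$ for a.e. $t>0$. Take a Lebesgue time near $0$ at which this holds as the initial time. Since $s(t)\to s_1$, and $\dist$ satisfies the triangle inequality up to a factor $2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conf}]
Write $B=B_{L_1}$. For small $|s|$ we have $\rho^s=F(W^s)$ on all of $B$, so the middle term of $\mathcal D_s$ is nonnegative by convexity. With $J_3=e_3\cdot\int x\times\rho v$,
\begin{gather*}
E-sJ_3=\frac12\int\rho|v-v^s|^2+\mathcal F_s(\rho),\\
\mathcal F_s(\rho)=\int\Big(\Phi(\rho)+\frac12\rho V_\rho-\frac12s^2r^2\rho\Big).
\end{gather*}
Let $H$ be $E-sJ_3$ minus its value at $(\rho^s,v^s)$, and let $\varphi=V_\rho-V_{\rho^s}$. Since the masses agree, a direct expansion gives
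\begin{equation}\label{HD}
H=\mathcal D_s-\frac1{4\pi}\|\nabla\varphi\|_{L^2}^2,\qquad H\ge\mathcal F_s(\rho)-\mathcal F_s(\rho^s).
\end{equation}

\emph{Step 1. A dual functional.} Let $\Phi^*(y)=\sup_{\tau\ge0}(y\tau-\Phi(\tau))$, so that $(\Phi^*)'=F$. Let $\Pi$ be the orthogonal projection of $L^2(k\,dx)$ onto the affine functions. For $\varphi\in\dot H^1(\R^3)$ define
\[
\mathcal G_s(\varphi)=\frac1{8\pi}\|\nabla(V_{\rho^s}+\varphi)\|_{L^2}^2+\int(c_s+\Pi\varphi)\rho^s-\int_B\Phi^*(W^s+\Pi\varphi-\varphi).
\]
The solution has the same mass and center of mass as $\rho^s$ at all times. So for $\varphi=V_\rho-V_{\rho^s}$,
\begin{align*}
\mathcal F_s(\rho)={}&\frac1{8\pi}\|\nabla V_\rho\|_{L^2}^2+\int(c_s+\Pi\varphi)\rho^s\\
&+\int_B\big(\Phi(\rho)-\rho\,(W^s+\Pi\varphi-\varphi)\big)\ \ge\ \mathcal G_s(\varphi),
\end{align*}
with equality if $\rho=\rho^s$.

By \eqref{P1}, $F'(y)\lesssim1+|y|^4$. So composition with $F'$ is continuous from $L^6(B)$ to $L^{3/2}(B)$. Hence $\mathcal G_s\in C^2(\dot H^1)$, and $\mathcal G_s''(\varphi)$ is jointly continuous in $(s,\varphi)$. Also $\mathcal G_s'(0)=0$, and
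\[
\langle\mathcal G_0''(0)\varphi,\varphi\rangle=\frac1{4\pi}\int|\nabla\varphi|^2-\int k(\varphi-\Pi\varphi)^2=\mathcal Q(\varphi)+\int k(\Pi\varphi-\bar\varphi)^2 .
\]
Suppose that this vanishes. By \eqref{Q}, $\varphi=\xi\cdot\nabla V_{\rho_\mu}$ for some $\xi\in\R^3$, and $\Pi\varphi$ is constant. As $k$ is radial and $k\nabla V_{\rho_\mu}=-\nabla\rho_\mu$, we get
\[
0=\int k\,\Pi\varphi\,(\xi\cdot x)=\int k\varphi\,(\xi\cdot x)=M|\xi|^2 .
\]
So $\mathcal G_0''(0)$ is positive definite. It is a compact perturbation of a multiple of the identity, so it is coercive. By Taylor's formula there are $s_*,\delta_0,c>0$ such that, for $|s|<s_*$,
\begin{equation}\label{coer}
\mathcal F_s(\rho)-\mathcal F_s(\rho^s)\ge c\|\nabla\varphi\|_{L^2}^2\qquad\text{whenever }\|\nabla\varphi\|_{L^2}\le\delta_0 .
\end{equation}

\emph{Step 2. Continuation in time.} Since $J_3$ is conserved, $H(t)\le H(0)\le\mathcal D_s(0)$ for a.e. $t$. By the continuity equation, $t\mapsto\rho(t)$ is weakly continuous in $L^2(B)$. So $t\mapsto\nabla\varphi(t)$ is strongly continuous in $L^2(\R^3)$. By \eqref{HD} and \eqref{coer},
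\[
c\|\nabla\varphi(t)\|_{L^2}^2\le\mathcal D_s(0)\qquad\text{as long as }\|\nabla\varphi(t)\|_{L^2}\le\delta_0 .
\]
If $\delta$ is small, then $\|\nabla\varphi\|_{L^2}$ starts below $\delta_0$ and, by continuity, never reaches it. Finally, \eqref{HD} gives $\mathcal D_s(t)\le\big(1+\frac1{4\pi c}\big)\mathcal D_s(0)$ for a.e. $t$.
\end{proof}

\end{document}
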